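# The extremal types theorem for arbitrary stationary sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limit laws of regularly normalized maxima of stationary sequences, with no assumption on the dependence. After the usual change of variable, they are exactly the scale mixtures of an explicit one-parameter family that comes from Kakutani's interval splitting. We also determine all possible limits of $\mathbb P(M_n\le u_n(\tau))$ for a given continuous marginal, and all possible limiting extremal processes. The last result answers a question of Lacaux and Samorodnitsky. Finally, we determine which random sup-measures are limits of sequences with a given Pareto tail, and show that each of them arises in every aperiodic dynamical system.

## 1. Introduction

Let $(X_i)_{i\in\mathbb Z}$ be stationary and put $M_n=\max(X_1,\dots,X_n)$. Which laws can be limits of $(M_n-b_n)/a_n$?

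### 1.1 Previous results

For independent variables the answer is the theorem of Fisher–Tippett and Gnedenko. Loynes and Leadbetter showed that the same three types are the only limits under mixing conditions; see [LLR].

Under long-range dependence other limits occur. They have been found model by model: for exchangeable sequences [Be], Gaussian sequences [MY], and infinitely divisible sequences driven by null-recurrent chains [SW, Ch]. The urn model of Durieu and Wang [DW] and the model of [LS] give Fréchet limits with new patterns of extremes. The general results known to me are the following.

* O'Brien, Torfs and Vervaat [OTV] proved that the limiting *random sup-measures* are the stationary self-similar ones. This describes the limits by their symmetries.
* Owada and Samorodnitsky [OS] proved that limiting extremal processes are self-similar with stationary max-increments. Lacaux and Samorodnitsky [LS, end of §2] asked whether every such process extends to a stationary self-similar random sup-measure. They proved this for time-changed Fréchet processes.
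* Kupsa and Lacroix [KL] found all limit laws of normalized hitting times along arbitrary *sequences* of small sets. The possible survival functions are the convex nonincreasing $D\colon[0,\infty)\to[0,1]$ with $D(t)\ge1-t$. This gives a necessary condition on limit laws of maxima. We show that it is not sufficient.

To my knowledge, Theorems A–D below are new, apart from the implications already credited.

### 1.2 Limit laws

For $0<p<1$ let $h(p)=-p\log p-(1-p)\log(1-p)$. The *Kakutani law* $\kappa_p$ is the probability law on $(1,\infty)$ with density

$$k_p(z)=\frac{\min\{z-1,\ pz,\ (1-p)z,\ 1\}}{h(p)\,z^2}.$$

Let $\mathcal K$ be the class of laws on $[0,\infty]$ of products $Z=SZ_P$. Here $(S,P)$ is any random element of $[0,\infty]\times(0,1)$, and $Z_P$ has conditional law $\kappa_P$ given $(S,P)$. We write $Z\in\mathcal K$ and put

$$\theta(Z)=\lim_{x\to\infty}x\,\mathbb P(Z>x)=\mathbb E[S/h(P)]\in[0,\infty].$$

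Let $\psi_\gamma(z)=(z^\gamma-1)/\gamma$, with $\psi_0=\log$, extended continuously to $[0,\infty]$. A *normalization of index $\gamma\in\mathbb R$* is a pair of measurable functions $a>0$ and $b$ on $[1,\infty)$ such that

$$\frac{b(st)-b(s)}{a(s)}\longrightarrow\psi_\gamma(t)\qquad(s\to\infty,\ t>0).\tag{1}$$

This is the standard setting. Suppose that $(M_{\lfloor st\rfloor}-b(s))/a(s)$ has a nondegenerate limit law for every $t$. By convergence of types, either that law does not depend on $t$, or (1) holds after a fixed affine change. Some such condition is needed, since the sequence $X_i\equiv X_0$ has an arbitrary limit law.

A *system* is an invertible aperiodic measure-preserving map $T$ of a standard probability space $(\Omega,\mathbb P)$. A sequence is *realized* in the system if $X_i=g\circ T^i$ for a measurable $g$.

**Theorem A (extremal types).** *A law $G$ on $\mathbb R$ is the limit of $(M_n-b(n))/a(n)$, for some stationary sequence and some normalization of index $\gamma$, if and only if $G$ is the law of $\psi_\gamma(Z)$ for some $Z\in\mathcal K$. If such a $G$ is continuous, the sequence can be realized in any system.*

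The list is minimal: every scaled Kakutani law is an extreme point of $\mathcal K$ (Section 8).

The next theorem identifies what replaces Leadbetter's limit $e^{-\theta\tau}$ when mixing is dropped.

**Theorem B (classical thresholds).** *Let $F$ be a continuous distribution function, and let $n(1-F(u_n(\tau)))\to\tau$ for each $\tau>0$. For $D\colon(0,\infty)\to[0,1]$ the following are equivalent.*

1. *Some stationary sequence with marginal $F$ satisfies $\mathbb P(M_n\le u_n(\tau))\to D(\tau)$ for all $\tau>0$.*
2. *$D(\tau)=\mathbb P(Z\le1/\tau)$ for some $Z\in\mathcal K$ with $\theta(Z)\le1$.*
3. *There is a measure $\mu$ on $(0,\infty)^2$ of mass at most $1$ such that*
$$D(\tau)=1-\int_0^\tau\!\!\int\min(t,\,l,\,r,\,l+r-t)_+\ \mu(dl,dr)\,\frac{dt}t .$$

*The sequence in 1 can then be realized in any system.*

Extreme value laws correspond to hitting-time laws [FFT]. So Theorem B also gives all hitting-time laws for nested families $A_\varepsilon$ with $\mathbb P(A_\varepsilon)=\varepsilon\downarrow0$. For example, $D(t)=(1-t/k)_+^k$ lies in the Kupsa–Lacroix class for every real $k\ge1$, but it occurs here if and only if $k\ge2$.

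### 1.3 Limit processes and sup-measures

A real process $(Z(t))_{t\ge0}$ is *$H$-self-similar* if $Z(c\,\cdot)\overset d=c^HZ$ for all $c>0$. It has *stationary max-increments* [OS, LS] if for every $r\ge0$ there is a process $Z^{(r)}\overset d=Z$, on an enlarged probability space, with

$$(Z(r+t))_{t\ge0}\overset d=(Z(r)\vee Z^{(r)}(t))_{t\ge0}.\tag{2}$$

Laws of processes are understood as finite-dimensional distributions. Sup-measures are recalled in Section 2.

**Theorem C (extremal processes).** *For $H>0$ and a real process $Z$, the following are equivalent.*

1. *$Z$ is the limit of $(n^{-H}M_{\lfloor nt\rfloor})_{t\ge0}$ for a nonnegative stationary sequence, with $M_0=0$.*
2. *$Z\overset d=(\eta((0,t]))_{t\ge0}$ for a stationary $H$-self-similar random sup-measure $\eta$.*
3. *$Z$ is $H$-self-similar with stationary max-increments.*
4. *$Z$ is $H$-self-similar, $0\le Z(s)\le Z(t)$ a.s. for $s\le t$, and for all $r,x\ge0$ and all measurable sets $A$ of paths,*
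$$\mathbb P\big(Z(r)\le x,\ x\vee Z(r+\cdot)\in A\big)\le\mathbb P(x\vee Z\in A).$$

The implication 3 ⇒ 2 answers the question of [LS].

**Theorem D (sup-measures with a prescribed tail).** *Let $\alpha,H>0$. Let $\eta$ be a stationary $H$-self-similar random sup-measure, finite on bounded sets and not a.s. zero. The following are equivalent.*

1. *$n^{-H}\max\{X_i:i/n\in\cdot\}\Rightarrow\eta$ for a nonnegative stationary sequence with $\mathbb P(X_0>x)\sim x^{-\alpha}$.*
2. *In every system, this convergence is realized by a sequence with $\mathbb P(X_0>x)=x^{-\alpha}$ for $x\ge1$.*
3. *Either $\alpha H<1$, or $\alpha H=1$ and $\lim_{x\to\infty}x^\alpha\,\mathbb P(\eta([0,1])>x)\le1$.*

The Karlin sup-measure of [DW] has $\alpha H=\beta<1$. It is not ergodic, and it was obtained from a non-ergodic sequence. By Theorem D it also arises, with the same tail and normalization, from a Bernoulli shift and from an irrational rotation. So does every other $\eta$ with the same index.

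### 1.4 Sources of the ideas

Shen [Sh] used the distances from a local maximum to the nearest higher values to study the *location* of the supremum of a self-similar process with stationary increments. He obtained a necessary mixture representation, also normalized by $h(p)$. Section 3 applies that device to the *value* of the maximum.

Section 4 builds on Kakutani's splitting [Ka]. Related tilings appear in [SS], and the case $p=1/2$ is a version of the lattice examples of [OV]. Realizing limit laws through Rokhlin towers is a familiar method for sums [BD, TW] and for hitting times [KL].

## 2. Preliminaries

**Trapezoids.** For $l,r\in(0,\infty]$ and $t>0$ put

$$w_{l,r}(t)=\operatorname{Leb}\{u\in(0,t):u<l,\ t-u<r\}=\min(t,\,l,\,r,\,l+r-t)_+,$$

and let $K_{l,r}(dt)=w_{l,r}(t)\,dt/t$.

Let $l,r$ be finite, $s=1/(l+r)$ and $p=ls$. A change of variable shows that $1/(sZ_p)$ has law $(s/h(p))K_{l,r}$. The values $S=0$ and $S=\infty$ supply arbitrary atoms at $0$ and $\infty$. Hence a $[0,\infty]$-valued $Z$ belongs to $\mathcal K$ if and only if

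$$\mathbb P(1/Z\in dt)=\int K_{l,r}(dt)\,\mu(dl,dr)\quad\text{on }(0,\infty)\tag{3}$$

for some measure $\mu$ on $(0,\infty)^2$.

Since $w_{l,r}(t)/t\uparrow1$ as $t\downarrow0$, the function $x\,\mathbb P(Z>x)$ is nondecreasing. If $Z<\infty$ a.s., its limit $\theta(Z)$ is the total mass of $\mu$. This gives the formula for $\theta$ in the introduction, and the equivalence of 2 and 3 in Theorem B.

**Sup-measures.** A sup-measure is a set function $m(A)=\sup_Af$, where $f\colon\mathbb R\to[0,\infty]$ is upper semicontinuous and $\sup\emptyset=0$. We use the following facts from [OTV].

* The space of sup-measures is compact and metrizable in the sup-vague topology.
* The map $m\mapsto m(A)$ is lower semicontinuous for open $A$ and upper semicontinuous for compact $A$.
* Weak convergence $\eta_n\Rightarrow\eta$ is equivalent to joint convergence on finite families of bounded open intervals $I$ with $\eta(I)=\eta(\bar I)$ a.s. [OTV, Theorem 3.2].

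A random sup-measure $\eta$ is *stationary* if its law is translation invariant. It is *$H$-self-similar* if $\eta(c\,\cdot)\overset d=c^H\eta$ for all $c>0$. We call it *standard* if it is stationary, $1$-self-similar and finite on bounded sets.

For $I=(x,y)$ let $I^{\varepsilon}=(x-\varepsilon,y+\varepsilon)$, where $\varepsilon$ is small and of either sign. If $\eta$ is stationary and $1$-self-similar, then $\eta(I^\varepsilon)$ is monotone in $\varepsilon$ and has the law of $(1+2\varepsilon/|I|)\eta(I)$. Therefore

$$\eta(I^\varepsilon)\to\eta(I)\quad\text{a.s. as }\varepsilon\to0.\tag{4}$$

In particular, the endpoints of a fixed interval do not matter.

For a nonnegative sequence $Y$ we write $\eta_n^Y(A)=n^{-1}\sup\{Y_i:i/n\in A\}$.

## 3. Every limit is a Kakutani mixture

**Proposition 1.** *Let $(Y_i)$ be stationary with values in $[0,\infty]$. If $n^{-1}\max(Y_1,\dots,Y_n)\Rightarrow Z$ in $[0,\infty]$, then $Z\in\mathcal K$.*

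We first show that the mixtures in (3) form a closed class.

**Lemma 2.** *Let $\mu_N$ be finite measures on $(0,\infty]^2$. Suppose that $\lambda_N=\int K_{l,r}\,d\mu_N$ converges vaguely on $(0,\infty)$ to a finite measure $\lambda$. Then $\lambda=\int K_{l,r}\,d\mu$ for some measure $\mu$ on $(0,\infty)^2$.*

*Proof.* Write $B_c=[1/c,c]$, and let $|\lambda|$ be the mass of $\lambda$. For $c>1$ and $A>2c$ we claim that

$$K_{l,r}(B_c)\le\varepsilon_A\,K_{l,r}(B_A)\quad\text{if }(l,r)\notin B_A^2,\qquad\text{where }\varepsilon_A=\frac{2\log c}{\log(A/2c)}.\tag{5}$$

By symmetry assume $l\le r$, so that $l<1/A$ or $r>A$. Write $w=w_{l,r}$.

* If $l+r\le1/c$, the left side of (5) is zero.
* If $l<1/A$ and $l+r>1/c$, then $r>1/(2c)$. We have $w\le l$ everywhere, and $w=l$ on $[l,r]\supset[1/A,1/(2c)]$. So $K_{l,r}(B_c)\le2l\log c$ and $K_{l,r}(B_A)\ge l\log(A/2c)$.
* If $r>A$, then $w(t)=\min(t,l)$ is nondecreasing on $(0,A]$. So $K_{l,r}(B_c)\le2w(c)\log c$ and $K_{l,r}(B_A)\ge w(c)\log(A/c)$.

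This proves (5).

If $(l,r)\in B_A^2$, then $w(t)=t$ on $(0,1/A]$, so $K_{l,r}(B_{2A})\ge1/(2A)$. Hence $\limsup_N\mu_N(B_A^2)\le2A|\lambda|$. Along a subsequence, $\mu_N$ therefore converges vaguely on $(0,\infty)^2$ to some $\mu$.

Let $0\le f\le1$ be continuous and supported in $B_c$. Let $\chi$ be continuous with $\mathbf 1_{B_A^2}\le\chi\le\mathbf 1_{B_{2A}^2}$. By (5),

$$0\le\lambda_N(f)-\int\chi\,K_{l,r}(f)\,d\mu_N\le\varepsilon_A\lambda_N(B_A).$$

The function $K_{l,r}(f)$ is continuous in $(l,r)$. Passing to the limit gives

$$0\le\lambda(f)-\int\chi\,K_{l,r}(f)\,d\mu\le\varepsilon_A|\lambda|.$$

Now let $A\to\infty$. ∎

*Proof of Proposition 1.* Define, with $\inf\emptyset=\infty$,

$$L_i=\inf\{k\ge1:Y_{i-k}\ge Y_i\},\qquad R_i=\inf\{k\ge1:Y_{i+k}>Y_i\}.$$

Let $\xi$ be uniform on $(0,1)$ and independent of $Y$. Place $Y_i$ at the point $i-\xi$, and let $M(t)=\sup\{Y_i:0<i-\xi<t\}$.

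The index $i$ is the leftmost maximizer in this window exactly when $u=i-\xi$ satisfies $0<u<t$, $u\le L_i$ and $t-u\le R_i$. Sum over $i$, use stationarity and integrate over $\xi$. For every measurable $g\ge0$ with $g(0)=0$ this gives

$$\mathbb E\,g(M(t))=\mathbb E\big[g(Y_0)\,w_{L_0,R_0}(t)\big].\tag{6}$$

Define finite measures on $(0,\infty]^2$ by

$$\mu_N(\cdot)=\frac1{\log N}\,\mathbb E\Big[Y_0\,\mathbf 1\{1\le Y_0\le N,\ (L_0/Y_0,\,R_0/Y_0)\in\cdot\}\Big].$$

Let $f\ge0$ be continuous and supported in $[1/c,c]$. By (6) and the identity $w_{l,r}(yt)=y\,w_{l/y,r/y}(t)$,

$$\int K_{l,r}(f)\,d\mu_N=\frac1{\log N}\int_0^\infty\mathbb E\Big[f\Big(\frac t{M(t)}\Big)\mathbf 1\{1\le M(t)\le N\}\Big]\frac{dt}t .$$

The integrand vanishes unless $1/c\le t\le cN$. For $c\le t\le N/c$ the indicator is redundant. So the right side equals

$$\frac1{\log N}\int_1^N\mathbb E f\Big(\frac t{M(t)}\Big)\frac{dt}t+O\Big(\frac1{\log N}\Big).$$

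The window $(0,t)$ contains $\lfloor t\rfloor$ or $\lceil t\rceil$ points a.s., so $M(t)/t\Rightarrow Z$. The last display therefore tends to $\mathbb Ef(1/Z)$. Lemma 2 now gives (3). ∎

If $\eta$ is standard, we can apply Proposition 1 to $Y_i=\eta([i-1,i])$. This shows that $\eta([0,1])\in\mathcal K$. We write $\theta(\eta)=\theta(\eta([0,1]))$. It vanishes only if $\eta=0$ a.s.

## 4. Kakutani sup-measures

**Proposition 3.** *Every a.s. finite $Z\in\mathcal K$ has the law of $\eta([0,1])$ for a standard $\eta$.*

*Proof.* Fix $p$, and put $p_0=p$, $p_1=1-p$ and $p_*=\min(p_0,p_1)$. The *cut point* of an interval $J=[x,x+z]$ is $x+pz$. It divides $J$ into a left child and a right child. We construct an infinite tree of such intervals whose law is invariant under translations and dilations.

*Construction.* Let $V$ and $\delta_k\in\{0,1\}$, $k\in\mathbb Z$, be independent. Let $V$ be uniform on $(0,1)$, and let

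$$\mathbb P(\delta_k=j)=p_j\quad(k\ne0),\qquad\mathbb P(\delta_0=j)=\frac{-p_j\log p_j}{h(p)}.$$

Put $\sigma_0=V\log p_{\delta_0}$ and $\sigma_{k+1}=\sigma_k-\log p_{\delta_k}$ for all $k\in\mathbb Z$. This is the usual construction of a stationary marked renewal process: the gap covering $0$ is size-biased, and $0$ is uniform in it. Thus the law of the set $\{(\sigma_k,\delta_k)\}$ is invariant under translation of the first coordinate. Its intensity is $1/h(p)$.

Let

$$A_k=p\sum_{j<k}\delta_je^{\sigma_{j+1}},\qquad I_k=[-A_k,\ e^{\sigma_k}-A_k].$$

Then $I_k$ is the left child of $I_{k+1}$ if $\delta_k=0$, and the right child if $\delta_k=1$. Almost surely $\bigcap I_k=\{0\}$ and $\bigcup I_k=\mathbb R$. Let $\mathcal T$ consist of the $I_k$ and all their descendants. Define

$$\eta_p(A)=\sup\{|J|:J\in\mathcal T,\ \text{the cut point of }J\text{ lies in }A\}.$$

Cut points of distinct members of length at least $x$ are at least $p_*x$ apart. It follows that $\eta_p$ is a sup-measure. It is finite on bounded sets, since its value on the interior of $I_k$ is $|I_k|$.

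*Invariance.* Dilating $\mathcal T$ by $c$ translates $(\sigma_k)$ by $\log c$. Hence $c\mathcal T\overset d=\mathcal T$, and $\eta_p$ is $1$-self-similar.

Condition on $V$ and $(\delta_k)_{k\ge0}$. These determine $|I_0|\ge p_*$ and the translated tree $\mathcal T+A_0$. The marks $\delta_{-1},\delta_{-2},\dots$ choose successive children with probabilities proportional to length. So $A_0$ is conditionally uniform on $[0,|I_0|]$.

The total variation distance between the laws of $\mathcal T$ and $\mathcal T+x$ is therefore at most $|x|/p_*$. By dilation invariance, this distance is the same for $x$ and for $x/c$. Letting $c\to\infty$ shows that it is zero. Thus $\eta_p$ is standard.

*The marginal law.* Consider the point process of pairs (cut point, length) of members of $\mathcal T$. By stationarity its mean measure has the form $du\,\nu(dz)$. The mean number of members that contain $0$ and have length in $dz$ is then $z\,\nu(dz)$. These members are a.s. exactly the $I_k$, so this number also equals $dz/(h(p)z)$. Hence $\nu(dz)=dz/(h(p)z^2)$.

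Let $J$ be the smallest member of $\mathcal T$ containing $[0,1]$. It is the only member that contains $[0,1]$ and has its cut point in $(0,1)$. Every other member with cut point in $(0,1)$ is a descendant of $J$. Thus $\eta_p([0,1])=|J|$ a.s., and this variable has density

$$\frac{\operatorname{Leb}\{u\in(0,1):u\le pz,\ 1-u\le(1-p)z\}}{h(p)z^2}=k_p(z)\,\mathbf 1\{z>1\}.$$

In particular, $k_p$ is a probability density.

The construction is measurable in $p$. For $Z=SZ_P$, take $\eta=S\eta_P$. ∎

## 5. Realization, and proof of Theorem D

**Proposition 4.** *Let $\eta$ be standard and $0<\beta\le1$. If $\beta=1$, assume $\theta(\eta)\le1$. Then in every system there is a sequence $Y_i=g\circ T^i$ such that $\mathbb P(g>x)=x^{-\beta}$ for $x\ge1$ and $\eta_n^Y\Rightarrow\eta$.*

We first construct some stationary sequence with the right tail. We then copy it into the system, one range of levels at a time.

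### Step 1. A stationary $W\ge0$ with $\mathbb P(W_0>x)\sim x^{-\beta}$ and $\eta_n^W\Rightarrow\eta$

If $\eta=0$, take $W_i\equiv W_0$ with the required tail. Otherwise put $Z=\eta([0,1])$ and $\theta=\theta(\eta)>0$.

*The case $\beta=1$.* Let $W_i=\eta([i,i+1/\theta])$. Then $\mathbb P(W_0>x)=\mathbb P(Z>\theta x)\sim1/x$. Since $1/\theta\ge1$, for each $\varepsilon>0$ and all large $n$,

$$\eta(nI^{-\varepsilon})/n\le\eta_n^W(I)\le\eta(nI^{\varepsilon})/n .$$

Self-similarity and (4) give the convergence.

*The case $\beta<1$.* Fix $0<\rho<\min(\beta,1-\beta)$. Put $d(x)=x^{1-\rho}$ and

$$q(x)=\mathbb P\big(\eta([0,d(x)])\ge x\big)=\mathbb P(Z\ge x^\rho).$$

Since $\theta>0$, there is $c>0$ with $q(x)\ge cx^{-\rho}$ for large $x$. So for some $x_0$ the function $\beta x^{-\beta-1}/q(x)$ has integral at most $1$ over $(x_0,\infty)$. Let $\xi_i$ be i.i.d. and independent of $\eta$, with this density on $(x_0,\infty)$ and the remaining mass at $0$. Define

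$$W_i=\xi_i\,\mathbf 1\{\eta([i,i+d(\xi_i)])\ge\xi_i\}.$$

Then $W$ is stationary, and $\mathbb P(W_0>x)=x^{-\beta}$ for $x\ge x_0$. Fix an open interval $I\subset[-C,C]$ and a small $\varepsilon>0$.

*Upper bound.* Let $y_j=n^{(1+\rho)^j}$, and fix $k\ge1$ with $\beta(1+\rho)^k>1$. By a union bound, with probability tending to $1$, no $W_i$ with $|i|\le Cn$ exceeds $y_k$.

Let $1\le j<k$. If such a $W_i$ lies in $(y_j,y_{j+1}]$, then

$$\eta\big([-Cn,\ Cn+y_j^{1-\rho^2}]\big)>y_j .$$

This interval has length $o(y_j)$. By self-similarity, the probability of this event tends to $0$.

So with probability tending to $1$, all these $W_i$ are at most $y_1$. Since $d(y_1)=o(n)$, we then have $\eta_n^W(I)\le\eta(nI^\varepsilon)/n$.

*Lower bound.* Fix $0<x'<x$, condition on $\eta$, and suppose that $\eta(nI^{-\varepsilon})>nx$. Choose an integer $j$ such that $[j-1,j]$ meets $nI^{-\varepsilon}$ and $\eta([j-1,j])>nx$.

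For large $n$, all integers $i\in[j-d(nx'),\,j-1]$ lie in $nI$. If $\xi_i\in(nx',nx]$ for one of them, then $W_i=\xi_i>nx'$. The number of these integers has order $n^{1-\rho}$. Each succeeds independently with probability at least $n^{-\beta}((x')^{-\beta}-x^{-\beta})$. Since $1-\rho>\beta$,

$$\mathbb P\big(\eta(nI^{-\varepsilon})>nx,\ \eta_n^W(I)\le x'\big)\to0 .$$

Apply this to a finite grid of levels, and use tightness of $\eta(nI^{-\varepsilon})/n$. It follows that $\eta_n^W(I)\ge\eta(nI^{-\varepsilon})/n-\varepsilon$ with probability tending to $1$.

By the two bounds and (4), $\eta_n^W(I)-\eta(nI)/n\to0$ in probability for every $I$. Since $\eta(n\,\cdot)/n\overset d=\eta$, we obtain $\eta_n^W\Rightarrow\eta$.

### Step 2. Copying finite windows

**Lemma 5.** *In a system, let $Q$ be a measurable function with finitely many values. Let $W$ be any real stationary sequence, $N\ge1$ and $\varepsilon>0$. Then there is a function $g$ such that:*

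* *$g$ is independent of $Q$ and has the law of $W_0$;*
* *the law of $(Q,(g\circ T^i)_{|i|\le N})$ is within $\varepsilon$, in total variation, of $\mathrm{Law}(Q)\otimes\mathrm{Law}((W_i)_{|i|\le N})$.*

*Proof.* Take an integer $K>4N/\varepsilon$. By Rokhlin's lemma there are disjoint sets $B,TB,\dots,T^{K-1}B$ whose union has measure greater than $1-\varepsilon/2$. Partition $B$ according to the value of $(Q\circ T^j)_{0\le j<K}$.

Each cell $E$ of positive measure is nonatomic. It therefore carries a vector $(V_0,\dots,V_{K-1})$ whose conditional law on $E$ is that of $(W_0,\dots,W_{K-1})$. Put $g(T^j\omega)=V_j(\omega)$ for $\omega\in E$. Outside the tower, give $g$ the conditional law of $W_0$ on each level set of $Q$.

On each set $T^jE$, the function $Q$ is constant and $g$ has the law of $W_0$. This gives the first claim. If $N\le j<K-N$, the whole window has the required law on $T^jE$. These sets have total measure at least $1-\varepsilon$, which gives the second claim. ∎

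### Step 3. Joining the copies at random levels

For $k\ge1$ put $\Lambda_k=\{2^j:k!\le j<(k+1)!\}$ and $N_k=2^{(k+3)!}$. Apply Lemma 5 to a sequence that is constant in time and uniform on $\Lambda_k$. This gives a function $U_k$, uniform on $\Lambda_k$, with

$$\mathbb P(U_k\circ T^i=U_k\text{ for all }|i|\le N_k)\ge1-1/k .$$

Put $U_0=0$. Then $U_0<U_1<\cdots$ and $U_k\to\infty$. Since $|\Lambda_k|\to\infty$, for each fixed $c>1$ we have

$$\mathbb P(\text{some }U_k\text{ lies in }[x,cx])\to0\qquad(x\to\infty).\tag{7}$$

Now apply Lemma 5 to the sequence $W$ of Step 1, with $Q=(U_{k-1},U_k)$, $N=N_k$ and $\varepsilon=1/k$. Call the resulting function $g_k$. Define

$$f_k=g_k\,\mathbf 1\{U_{k-1}<g_k\le U_k\},\qquad f=\sup_kf_k .$$

*The tail of $f$.* Let $W'$ be a copy of $W_0$ independent of all the $U_k$. For $x>0$,

$$\mathbb P(f>x)\le\sum_k\mathbb P(W'>x,\ U_{k-1}<W'\le U_k)=\mathbb P(W_0>x).$$

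In particular, $f$ is a.s. finite. The events $\{U_{k-1}\le x<g_k\le cx\le U_k\}$ are disjoint, so

$$\mathbb P(f>x)\ge\mathbb P(x<W_0\le cx)\ \mathbb P(\text{no }U_k\text{ lies in }(x,cx)).$$

Use (7) and let $c\to\infty$. This gives $\mathbb P(f>x)\sim x^{-\beta}$.

*The maxima of $f$.* Fix $C>0$ and $0<\delta<1$. For large $n$, define $k$ by $2^{k!}\le n<2^{(k+1)!}$. Then $Cn\le N_{k-1}$. Define the random index $J\in\{k,k+1\}$ by $U_{J-1}<n\le U_J$, and put

$$\widetilde W_i(\omega)=g_{J(\omega)}(T^i\omega).$$

The event $\{J=j\}$ depends only on $(U_{j-1},U_j)$. Hence the law of $(\widetilde W_i)_{|i|\le Cn}$ is within $2/k$ of that of $(W_i)_{|i|\le Cn}$.

Consider the following events, where $i$ ranges over $|i|\le Cn$.

* (a) $U_j\circ T^i=U_j$ for $j=k-1,k,k+1$.
* (b) No $U_j$ lies in $[\delta n,n/\delta]$.
* (c) $f\circ T^i\le n^{2/\beta}$.
* (d) $g_j\circ T^i\le n/\delta$ for $j=k,k+1,k+2$.

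The first three have probability tending to $1$, by the choice of the $U_j$, by (7), and by the tail bound respectively. The limit superior of the probability that (d) fails is at most $3\,\mathbb P(\eta([-C-1,C+1])\ge1/\delta)$. This tends to $0$ with $\delta$.

Suppose that (a)–(d) hold and $n$ is large. For $|i|\le Cn$ we have the following.

* If $j<J$, then $f_j\circ T^i\le U_{J-1}<\delta n$.
* If $J<j\le k+2$, then $f_j\circ T^i=0$, because a nonzero value would exceed $U_J>n/\delta$.
* If $j\ge k+3$, then $f_j\circ T^i=0$, because a nonzero value would exceed $2^{(k+2)!}>n^{2/\beta}$.
* If $j=J$, then $f_j\circ T^i\le\widetilde W_i$, with equality whenever $\widetilde W_i>\delta n$.

Thus $|f\circ T^i-\widetilde W_i|\le\delta n$ throughout the window. Let $n\to\infty$ and then $\delta\to0$. It follows that $(f\circ T^i)$ has the same limiting sup-measure as $W$, namely $\eta$.

### Step 4. The exact marginal

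The space is nonatomic, so there is a uniform variable $\zeta$ on $\Omega$ satisfying $\mathbb P(f>y)\le\zeta\le\mathbb P(f\ge y)$ on $\{f=y\}$. Put $g=\zeta^{-1/\beta}$, which has the required law.

By the tail asymptotics of $f$, for each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $|g-f|\le\varepsilon f+C_\varepsilon$. So $g$ and $f$ give the same limit. This proves Proposition 4. ∎

*Proof of Theorem D.* Raising all values to the power $1/H$ reduces the theorem to $H=1$, with tail index $\beta=\alpha H$. The implication 3 ⇒ 2 is Proposition 4, and 2 ⇒ 1 is trivial. If 1 holds, then

$$\mathbb P(\eta((0,1))>x)\le\liminf_n\,n\,\mathbb P(X_0>nx).$$

For $\beta>1$ this forces $\eta=0$. For $\beta=1$ it gives $\theta(\eta)\le1$. ∎

## 6. Proofs of Theorems A and B

*Theorem A, necessity.* Write $\psi=\psi_\gamma$, and let $\xi$ have the limit law $G$. Condition (1) implies $a(st)/a(s)\to t^\gamma$. The convergence in (1) is locally uniform in $t$ [BGT, Theorem 3.1.16].

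We first check that $G$ is concentrated on $\psi([0,\infty])$. Only $\gamma\ne0$ needs proof. Since $M_{2n}\ge M_n$, the variable $2^\gamma\xi+\psi(2)$ stochastically dominates $\xi$. With $\zeta=1+\gamma\xi$, this says that $2^{|\gamma|}\zeta$ dominates $\zeta$. Iterating gives $\mathbb P(\zeta<-y)\ge\mathbb P(\zeta<0)$ for all $y>0$. Hence $\zeta\ge0$ a.s., as required.

Next define a nondecreasing function with values in $[1,\infty]$ by

$$v(x)=\sup\big(\{1\}\cup\{t\ge1:b(t)\le x\}\big).$$

Put $x_n(z)=b(n)+a(n)\psi(z)$, and let $0<z'<z<z''$.

For large $n$ we have $b(nz')\le x_n(z)$. By local uniformity, we also have $b(t)>x_n(z)$ on $[nz'',2nz'']$. The latter inequality extends to all $t\ge nz''$, because $b(2t)>b(t)$ for large $t$. Hence $v(x_n(z))/n\to z$.

It follows that $v(M_n)/n\Rightarrow Z$ in $[0,\infty]$, where $\mathbb P(Z\le z)=G(\psi(z))$ for $0<z<\infty$. Thus $\psi(Z)$ has law $G$. Since $v(M_n)=\max_{1\le i\le n}v(X_i)$, Proposition 1 gives $Z\in\mathcal K$.

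*Theorem A, sufficiency.* Take $a(s)=s^\gamma$ and $b=\psi$, which satisfy (1).

Suppose first that $Z<\infty$ a.s. Propositions 3 and 4, with $\beta=1/2$, give in any system a sequence $Y\ge1$ with $n^{-1}\max_{1\le i\le n}Y_i\Rightarrow Z$. For $X_i=\psi(Y_i)$,

$$\frac{M_n-b(n)}{a(n)}=\psi\Big(n^{-1}\max_{1\le i\le n}Y_i\Big)\Rightarrow\psi(Z).$$

If $\mathbb P(Z=\infty)>0$, then $\gamma<0$ and $G$ has an atom at $-1/\gamma$. In this case use the constant sequence $-1/\gamma$ with probability $\mathbb P(Z=\infty)$. With the remaining probability, use the preceding construction for $Z$ conditioned to be finite. ∎

*Proof of Theorem B.* Put $Y_i=1/(1-F(X_i))$, so that $\mathbb P(Y_0>x)=1/x$ for $x\ge1$. For large $n$, a union bound gives

$$\Big|\mathbb P(M_n\le u_n(\tau))-\mathbb P\Big(\max_{1\le i\le n}Y_i\le n/\tau\Big)\Big|\le\big|n(1-F(u_n(\tau)))-\tau\big|\to0 .$$

If 1 holds, then $n^{-1}\max_{1\le i\le n}Y_i$ converges in law to some $Z$ with $\mathbb P(Z>x)\le1/x$. By Proposition 1, $Z\in\mathcal K$. In particular $Z$ has no atoms in $(0,\infty)$, and 2 follows.

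If 2 holds, then $Z$ is a.s. finite. Apply Propositions 3 and 4 with $\beta=1$, and put $X_i=F^{\leftarrow}(1-1/Y_i)$. This gives 1 in any system.

The equivalence of 2 and 3 was shown in Section 2. ∎

## 7. Proof of Theorem C

**2 ⇒ 3.** Take $Z^{(r)}(t)=\eta((r,r+t])$.

**3 ⇒ 4.** Self-similarity gives $Z(0)=0$ a.s. Taking $t=0$ in (2) shows that $Z(r)\ge0$. Since (2) includes the coordinate $t=0$, it then reads

$$\big(Z(r),\,Z(r+\cdot)\big)\overset d=\big(Z(r),\,Z(r)\vee Z^{(r)}\big).$$

This gives monotonicity. It also shows that the left side of the inequality in 4 equals $\mathbb P(Z(r)\le x,\ x\vee Z^{(r)}\in A)$. This is at most $\mathbb P(x\vee Z\in A)$.

In the two remaining implications we take powers and assume $H=1$.

**4 ⇒ 1.** We construct a stationary sequence whose process of partial maxima has exactly the law $\pi$ of $V=(\lceil Z(n)\rceil)_{n\ge1}$.

For integers $j\ge0$, let $c_j$ be the map $v\mapsto j\vee v$ on sequences, and let

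$$\rho_j=\mathbb P\big(V_1=j,\ (V_2,V_3,\dots)\in\cdot\big).$$

We write $c_j\pi$ for an image measure. Then $c_j\rho_j=\rho_j$. Condition 4, with $r=1$ and $x=j$, gives

$$\sum_{i\le j}c_j\rho_i\le c_j\pi.\tag{8}$$

We construct measures $\sigma_j$ inductively, with $c_j\sigma_j=\rho_j$ and $\sum_{i\le j}\sigma_i\le\pi$. Put $\pi'=\pi-\sum_{i<j}\sigma_i$. Since $c_j\circ c_i=c_j$ for $i<j$, (8) gives $c_j\pi'\ge\rho_j$. Let $\varphi\le1$ be a density of $\rho_j$ with respect to $c_j\pi'$, and set $\sigma_j=(\varphi\circ c_j)\,\pi'$. This completes the induction.

The masses of the $\sigma_j$ sum to $1$, so $\sum_j\sigma_j=\pi$. Let $(J,V')$ have law $\sum_j\delta_j\otimes\sigma_j$, and put

$$V''=(J,\ J\vee V'_1,\ J\vee V'_2,\ \dots).$$

Both $V'$ and $V''$ have law $\pi$. Hence there is a stationary Markov chain $(V^{(i)})_{i\in\mathbb Z}$ with $(V^{(i)},V^{(i+1)})\overset d=(V'',V')$.

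Put $X_i=V^{(i)}_1$. Then $V^{(i)}_{n+1}=X_i\vee V^{(i+1)}_n$, and induction gives $M_n=V^{(1)}_n$ for all $n$. Thus

$$(M_n)_{n\ge1}\overset d=(\lceil Z(n)\rceil)_{n\ge1}.$$

By self-similarity, $(M_{\lfloor nt\rfloor}/n)_t$ has the law of a process that is within $1/n$ of $(Z(\lfloor nt\rfloor/n))_t$. The process $Z$ is continuous in probability, because it is monotone and $Z(t)\overset d=tZ(1)$. This proves 1.

**1 ⇒ 2.** Let $\xi$ be uniform on $(0,1)$ and independent of $X$. For $s>0$ put

$$\eta_s(A)=s^{-1}\sup\{X_i:i-\xi\in sA\}.$$

Each $\eta_s$ is stationary, and $c^{-1}\eta_s(c\,\cdot)=\eta_{cs}$. By compactness, the laws

$$\frac1{\log N}\int_1^N\mathrm{Law}(\eta_s)\,\frac{ds}s$$

have a subsequential limit. Let $\eta$ have this law.

Translations and the maps $m\mapsto c^{-1}m(c\,\cdot)$ are continuous. The averaged laws are invariant under the former. The latter change them by $O(1/\log N)$ in total variation. So $\eta$ is stationary and $1$-self-similar.

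Fix $t_1,\dots,t_d>0$ and an integer $k\ge1+1/\min_jt_j$. With $n=\lfloor s\rfloor$,

$$M_{\lfloor nt_j\rfloor}\le s\,\eta_s((0,t_j))\le s\,\eta_s([0,t_j])\le M_{\lfloor(n+k)t_j\rfloor}.$$

Hence both $(\eta_s((0,t_j)))_j$ and $(\eta_s([0,t_j]))_j$ converge in law to $(Z(t_j))_j$ as $s\to\infty$.

Suppose that no $x_j$ is an atom of $Z(t_j)$. Semicontinuity and the portmanteau theorem give

$$\mathbb P\big(\eta((0,t_j))>x_j\ \forall j\big)\le\mathbb P\big(Z(t_j)>x_j\ \forall j\big)\le\mathbb P\big(\eta([0,t_j])\ge x_j\ \forall j\big).$$

By (4), the outer terms agree when each $x_j$ avoids a countable set. This proves 2. ∎

## 8. Consequences

For $Z\in\mathcal K$, let $f$ be the density of $1/Z$ on $(0,\infty)$ given by (3). Put

$$\phi(t)=tf(t)=\int w_{l,r}(t)\,\mu(dl,dr).$$

This is the density of $\log Z$ at $-\log t$.

**Corollary 6.**

1. *The function $\phi$ is continuous and at most $1/(2\log2)$, and this constant is attained. If $\theta(Z)<\infty$, then $\phi$ is $\theta(Z)$-Lipschitz.*
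2. *If $1/Z$ has a convex nonincreasing probability density $f$ on $(0,\infty)$, then $Z\in\mathcal K$ and $\theta(Z)=f(0+)$.*
3. *For real $k\ge1$, the function $D(t)=(1-t/k)_+^k$ occurs in Theorem B if and only if $k\ge2$.*
4. *In Theorem B, $D(\tau)>0$ for all $\tau<1/\log2$, and this constant is sharp.*
5. *For $0<s<\infty$, the law of $sZ_p$ is an extreme point of $\mathcal K$.*

*Proof.*

1. For $Z=sZ_p$, the function $\phi$ is continuous with maximum $\min(p,1-p)/h(p)$. By concavity of $h$ this is at most $1/(2\log2)$, with equality at $p=1/2$. Mixtures inherit the bound, and they inherit continuity by bounded convergence. Each $w_{l,r}$ is $1$-Lipschitz, and $\mu$ has mass $\theta(Z)$ when the latter is finite.

2. Write $f(t)=\int(y-t)_+\,\rho(dy)$ with $\rho=f''$. By Fubini's theorem, $\int_0^yw_{l,y-l}(t)\,dl=t(y-t)_+$. This gives (3).

3. Here $f(t)=(1-t/k)^{k-1}\mathbf 1\{t<k\}$ and $\theta=1$. For $k\ge2$, apply part 2. For $k<2$, the function $\phi$ is not Lipschitz, so part 1 excludes it.

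4. Since $h\le\log2$, the condition $\theta\le1$ gives $\mathbb ES\le\log2$. Hence $\mathbb P(S\le\log2)>0$. Each $\kappa_p$ charges every interval $(1,1+\varepsilon)$, so $\mathbb P(Z\le x)>0$ for $x>\log2$. The choice $S=\log2$, $P=1/2$ has $\theta=1$ and $Z>\log2$.

5. Suppose that $w_{l_0,r_0}=\int w_{l,r}\,d\mu$, with $l_0\le r_0$. Dividing by $t$ and letting $t\downarrow0$ shows that $\mu$ is a probability measure. Evaluating at $t=l_0$ gives $\min(l,r)\ge l_0$ a.e. Evaluating at $t=l_0+r_0$ gives $l+r\le l_0+r_0$ a.e. Evaluating at $t=r_0$ then gives $l+r=l_0+r_0$ a.e. Hence $w_{l,r}\ge w_{l_0,r_0}$ for a.e. $(l,r)$, which forces equality. ∎

Part 2 covers the Fréchet laws $\mathbb P(Z\le z)=e^{-z^{-\beta}}$ with $0<\beta\le1$. These are the standardized limits for independent sequences and for the models of [LS] and [DW]. The constant in part 4 is the de Bruijn–Erdős constant for the largest gap of a sequence of points on a circle [BE].

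## References

[BD] R. Burton, M. Denker, On the central limit theorem for dynamical systems, *Trans. Amer. Math. Soc.* 302 (1987).

[BE] N. G. de Bruijn, P. Erdős, Sequences of points on a circle, *Indag. Math.* 11 (1949).

[Be] S. M. Berman, Limiting distribution of the maximum term in sequences of dependent random variables, *Ann. Math. Statist.* 33 (1962).

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[Ch] Z.-L. Chen, Moderately heavy extreme values under extreme long-range dependence, arXiv:2505.23103.

[DW] O. Durieu, Y. Wang, A family of random sup-measures with long-range dependence, *Electron. J. Probab.* 23 (2018), no. 107.

[FFT] A. C. M. Freitas, J. M. Freitas, M. Todd, Hitting time statistics and extreme value theory, *Probab. Theory Related Fields* 147 (2010).

[Ka] S. Kakutani, A problem of equidistribution on the unit interval [0,1], *Lecture Notes in Math.* 541, Springer, 1976.

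[KL] M. Kupsa, Y. Lacroix, Asymptotics for hitting times, *Ann. Probab.* 33 (2005).

[LLR] M. R. Leadbetter, G. Lindgren, H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes*, Springer, 1983.

[LS] C. Lacaux, G. Samorodnitsky, Time-changed extremal process as a random sup measure, *Bernoulli* 22 (2016), 1979–2000.

[MY] Y. Mittal, D. Ylvisaker, Limit distributions for the maxima of stationary Gaussian processes, *Stochastic Process. Appl.* 3 (1975).

[OS] T. Owada, G. Samorodnitsky, Maxima of long memory stationary symmetric α-stable processes, and self-similar processes with stationary max-increments, *Bernoulli* 21 (2015), 1575–1599.

[OTV] G. L. O'Brien, P. J. J. F. Torfs, W. Vervaat, Stationary self-similar extremal processes, *Probab. Theory Related Fields* 87 (1990), 97–119.

[OV] G. L. O'Brien, W. Vervaat, Self-similar processes with stationary increments generated by point processes, *Ann. Probab.* 13 (1985), 28–52.

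[Sh] Y. Shen, Location of the path supremum for self-similar processes with stationary increments, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018), 2349–2360.

[SS] Y. Smilansky, Y. Solomon, Multiscale substitution tilings, arXiv:2003.11735.

[SW] G. Samorodnitsky, Y. Wang, Extremal theory for long range dependent infinitely divisible processes, *Ann. Probab.* 47 (2019).

[TW] J.-P. Thouvenot, B. Weiss, Limit laws for ergodic processes, *Stoch. Dyn.* 12 (2012).
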